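\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\TC}{\mathrm{TC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Sharp lower bounds on the index of minimal surfaces in $\E^4$}
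\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Medvedev and Morozov computed the Morse index of the Fraser-Sargent surfaces in $\E^4$. We find all possible values of the index of a complete non-holomorphic orientable minimal surface of genus zero and total curvature $-2\pi d$ in $\E^4$. They are the integers between $\frac23(d-1)$ and $d-1$, and the orientable Fraser-Sargent surfaces realize the largest one. For non-holomorphic surfaces of any genus, orientable or not, we bound the index from below by the multiplicities of the ends. Finally, we classify the finitely punctured minimal projective planes of index one. The embedded ones form a one-parameter family. Thus the conjecture of Medvedev and Morozov on the uniqueness of the Alarc\'on-Forstneri\v c-L\'opez M\"obius band is false, although it holds among M\"obius bands.
\end{abstract}

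\section{Introduction}

\subsection{Overview and main results}

Let $u\colon\Sigma\to\E^n$ be a complete minimal immersion of a connected surface. Its \textit{Morse index} $\Ind(\Sigma)$ counts the independent compactly supported variations that decrease the area to second order. Its \textit{nullity} $\Nul(\Sigma)$ is the dimension of the space of bounded Jacobi fields. Both are finite when the total curvature $\TC(\Sigma)=\int_\Sigma K\,dA$ is finite. This paper asks how small the index can be when $n=4$. We first recall the related results.

\medskip

1) \textit{Lower bounds in $\E^3$.} Here finite index implies finite total curvature~\cite{FC}. Chodosh and Maximo~\cite{CM} showed that an orientable surface of genus $\gamma$ with ends of multiplicities $m_j$ has index at least $\frac13\bigl(2\gamma+2\sum(m_j+1)-5\bigr)$. They also proved a non-orientable version. The only surfaces of index one are the catenoid and Enneper's surface~\cite{LR,CM}. The Meeks M\"obius band has index two~\cite{TGM}.

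\medskip

2) \textit{Genus zero in $\E^3$.} For an orientable surface of genus zero with $\TC=-2\pi d<0$ the index is at most $d-1$, with equality for a generic Gauss map~\cite{EK,MR}. It is at least $d-O(\sqrt d)$ by a theorem of Karpukhin~\cite{Kar}. Chen, Huang and Xu~\cite{CHX} recently expressed $\Ind+\frac12\Nul$ through the signature of a period form, which vanishes in genus zero.

\medskip

3) \textit{Higher codimension.} Ejiri and Micallef~\cite{EM} bounded the index from above in every $\E^n$. A lower bound in $\E^4$ must exclude holomorphic curves, which are stable and can have arbitrarily large total curvature. Micallef~\cite{Mic} proved that there are no other complete orientable stable parabolic surfaces, and the parabolicity assumption is removed in~\cite{St}. We know of no lower bound in the literature that grows with the complexity of a general non-holomorphic surface.

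\medskip

Our starting point is the paper~\cite{MM} of Medvedev and Morozov. For coprime $k>l>0$ the \textit{Fraser-Sargent surface} $FS_{k,l}\subset\E^4=\CC^2$ is given, up to scale, by
$$
(t,\theta)\mapsto\bigl(k\sinh(lt)\,e^{il\theta},\ l\cosh(kt)\,e^{ik\theta}\bigr).
$$
It is a cylinder of total curvature $-4\pi k$ for odd $k$ and a M\"obius band for even $k$. The main theorem of~\cite{MM} says that its index is $2k-1$ and $k-1$ respectively, and that its nullity is $4$. In particular, the M\"obius band $FS_{2,1}$ of Alarc\'on, Forstneri\v c and L\'opez~\cite{AFL} (see also~\cite{Oli}) has index one. Medvedev and Morozov conjectured that no other complete embedded non-orientable minimal surface in $\E^4$ has index one.

We call $\Sigma\subset\E^4$ \textit{holomorphic} if it is a complex curve for some constant orthogonal complex structure. If $\Sigma$ has finite total curvature, then the Gauss map of its orientable cover has two components, of degrees $d_1\geqslant d_2$, and $\Sigma$ is holomorphic exactly when $d_2=0$. Put
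$$
e=d_1-d_2\ \text{ if $\Sigma$ is orientable},\qquad e=\tfrac12(d_1-d_2)\ \text{ otherwise}.
$$
This is the absolute value of the Euler number of the normal bundle extended over the ends.

Our first result passes from the Fraser-Sargent cylinders to all orientable surfaces of genus zero.

\begin{theorem}\label{th:range}
Let $\Sigma$ be a complete non-holomorphic orientable minimal surface of genus zero in $\E^4$ with $\TC(\Sigma)=-2\pi d$. Then
$$
\tfrac23(d-1)\leqslant\Ind(\Sigma)\leqslant d-1\quad\text{and}\quad\Nul(\Sigma)=2d+2-2\Ind(\Sigma).
$$
For each $d\geqslant2$ every integer in this interval is the index of such a surface. Moreover,
\begin{equation}\label{eq:sqrt}
\Ind(\Sigma)\geqslant d+1-\sqrt{e^2+2d+1},
\end{equation}
and equality is attained for every pair $d_1\geqslant d_2\geqslant1$ for which the square root is an integer.
\end{theorem}

The upper bound and the nullity formula have the same form as in $\E^3$. The main point is the lower bound and its sharpness. In codimension two a third of the index can be lost, while in $\E^3$ the loss is $O(\sqrt d)$. One ingredient of the proof holds for any genus and does not need orientability.

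\begin{theorem}\label{th:ends}
Let $\Sigma$ be a complete non-holomorphic minimal surface of finite total curvature in $\E^4$, orientable or not, with ends of multiplicities $m_1,\ldots,m_r$. Then
$$
\Ind(\Sigma)\geqslant\frac12\sum_{j=1}^r(m_j+1)+\frac e2-1.
$$
Equality holds for all the surfaces $FS_{k,k-1}$.
\end{theorem}

Thus the index controls the number of ends and the density at infinity. For example, a surface of index one has either one end of multiplicity at most three or two embedded ends.

To state the last result we need two families. Both are invariant under $\iota(z)=-1/\bar z$ and therefore descend to punctured projective planes. For $0\leqslant c\leqslant1$ and $z=e^{iw}$ let $\Pi_c$ be given by
\begin{equation}\label{eq:pi}
u_c=\Re\frac{\bigl(\sin2w,\ \sqrt{3+c^2},\ 2i\sin w,\ 2i\cos w\bigr)}{\cos2w-c}.
\end{equation}
For a polynomial $p$ of degree at most $3$ put $p^*(z)=z^3\overline{p(\iota z)}$. For $A\geqslant0$ and $B\in\CC$ with $\rho=A^2+|B|^2>0$ let $M_{A,B}\subset\CC^2$ be given by
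\begin{equation}\label{eq:mab}
u_{A,B}=f+f\circ\iota,\qquad f'=\frac{(pq,\,pq^*)}{z^4},\qquad p=1+Az+Bz^2,\qquad q=1+\frac{Az-Bz^2}{\rho}.
\end{equation}

\begin{theorem}\label{th:one}
A complete minimal surface in $\E^4$ homeomorphic to a finitely punctured projective plane has index one if and only if it is similar to one of the following surfaces.

1) The surfaces $\Pi_c$, $0\leqslant c\leqslant1$. They are embedded and pairwise non-similar, and $\Pi_1$ is similar to $FS_{2,1}$. For $c<1$ the surface $\Pi_c$ has two planar ends, total curvature $-6\pi$ and nullity $5$.

2) The M\"obius bands $M_{A,B}$ with
\begin{equation}\label{eq:region}
|(\rho-1)B+A^2|\geqslant2\rho+A^2.
\end{equation}
They are immersed, but none of them is embedded.
\end{theorem}

The surfaces $\Pi_c$ with $c<1$ disprove the conjecture of Medvedev and Morozov. On the other hand, $FS_{2,1}$ is the only complete embedded minimal \emph{M\"obius band} of index one in $\E^4$. Finite total curvature is not assumed in Theorem~\ref{th:one}.

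\subsection{Discussion and open problems}

1) \textit{On the proofs.} Theorem~\ref{th:ends} comes from averaging the second variation over multiplication by unit quaternions. This develops Micallef's averaging of projected constant fields~\cite{Mic}, and we use the quaternionic language of~\cite{BFLPP}. Related identities between the second variation and a Dirac operator appear in~\cite{CLW} for surfaces in $\mathbb S^4$ and in~\cite{St} for stable surfaces. Here the identity is used to count negative directions.

In genus zero we start from the comparison of area and energy in~\cite{EM} and reduce the second variation to a finite matrix. Compare the reduction to a period form in~\cite{CHX}. A kernel of the same type describes the second fundamental form of the Torelli map~\cite{CFG}. We bound the corank of the matrix by a Pl\"ucker-type count of degrees.

\medskip

2) \textit{Higher codimension.} Our lower bounds are special to $\E^4$. In $\E^5$ there are surfaces of genus zero and index one with arbitrarily large total curvature (Remark~\ref{rem:e5}).

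\medskip

3) \textit{On the surfaces $\Pi_c$.} The arXiv version of~\cite{HKM} closes with an argument excluding projective planes with two ends. Whatever its intended scope, \eqref{eq:pi} shows that such surfaces exist in $\E^4$. The conformality of $u_c$ reduces to the identity $(1-cX)^2-(X-c)^2=(1-c^2)(1-X^2)$ for $X=\cos2w$.

\medskip

4) \textit{What remains open.} Theorem~\ref{th:ends} has no genus term. We were not able to decide whether the index of a non-holomorphic surface in $\E^4$ bounds its genus, and we do not classify surfaces of index one and higher genus. We also do not know the exact range of the index for M\"obius bands of a given total curvature.

\subsection{Plan of the paper}

Notation is fixed in \S\ref{sec:def}. Theorem~\ref{th:ends} is proved in \S\ref{sec:lb}, Theorem~\ref{th:range} in \S\ref{sec:zero}, and Theorem~\ref{th:one} in \S\ref{sec:one}.

\section{Notation and definitions}\label{sec:def}

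\begin{itemize}
\item We identify $\E^4$ with the quaternions $\HH$. The Euclidean product is $\langle-,-\rangle$, and a dot denotes its complex bilinear extension to $\CC^4$. The tangent and normal parts of a vector $v$ are $v^\top$ and $v^\bot$.

\item In a conformal coordinate $z=x+iy$ there are unique unit imaginary quaternions $N,R$ with
$$
u_y=Nu_x=u_xR,\qquad\text{and then}\qquad v^\top=\tfrac12(v-NvR).
$$
The equation $u_{xx}+u_{yy}=0$ gives
\begin{equation}\label{eq:NR}
N_x=NN_y,\qquad R_y=RR_x.
\end{equation}
The surface is holomorphic if and only if $N$ or $R$ is constant. Both change sign with the orientation, so a non-orientable surface is never holomorphic. Replacing $u$ by $\bar u$ replaces $(N,R)$ by $(-R,-N)$.

\item $\widetilde\Sigma$ is $\Sigma$ itself if $\Sigma$ is orientable. Otherwise it is the orientable double cover, with deck transformation $\iota$.

\item Suppose that the total curvature is finite. We use the following classical facts~\cite{CO,HO}. The surface $\widetilde\Sigma$ is conformally a compact Riemann surface $\overline\Sigma$ of genus $\gamma$ with finitely many punctures. The form $u_z\,dz$ has a pole of order $m+1$ at an end of multiplicity $m$. The line spanned by $u_z$ extends to a holomorphic isotropic line bundle $\tau\subset\overline\Sigma\times\CC^4$. The isotropic lines form the quadric $\CP^1\times\CP^1$, and the two components of $\tau$ are $N$ and $R$. We may assume that $N$ has degree $d_1$ and $R$ has degree $d_2$. Then
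\begin{equation}\label{eq:deg}
d:=d_1+d_2=-\deg\tau=-\frac{\TC(\widetilde\Sigma)}{2\pi}=2\gamma-2+\sum_{\text{ends of }\widetilde\Sigma}(m_j+1).
\end{equation}

\item For a compactly supported field $V\colon\Sigma\to\E^4$ let $Q(V)$ be the second derivative of the area of $u+tV$ at $t=0$. By minimality it depends only on $V^\bot$. Expanding the area element gives (cf.~\cite{EM})
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(V)&=\int\Bigl(|V_x|^2+|V_y|^2-|(V_x+NV_y)^\top|^2\Bigr)dx\,dy\\
&=4\int\Bigl(|V_z|^2-2\frac{|V_z\cdot u_z|^2}{|u_z|^2}\Bigr)dx\,dy.
\end{aligned}
\end{equation}
We write $Q(V,W)$ for the corresponding bilinear form.

\item If the total curvature is finite, then $Q$ extends to the Sobolev space $H^1(\overline\Sigma,\E^4)$. In the non-orientable case we keep only the $\iota$-invariant fields. Points have zero capacity. Hence the index of $Q$ on this space is $\Ind(\Sigma)$, and the normal fields in its radical are exactly the bounded Jacobi fields~\cite{FC,Nay,EM}.
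\end{itemize}

\section{A lower bound in arbitrary genus}\label{sec:lb}

\subsection{Averaging the second variation}

Put $\D V=V_x-NV_y$. The density $|\D V|^2dx\,dy$ depends neither on the coordinate nor on the orientation. The operator $\D$ commutes with right multiplication by constant quaternions. By~\eqref{eq:NR} it also commutes with left multiplication by $N$.

\begin{proposition}\label{pr:avg}
We have $\displaystyle\sum_{q\in\{1,i,j,k\}}Q(Vq)=2\int|\D V|^2dx\,dy$.
\end{proposition}

\begin{proof}
For $v\in\HH$ the four vectors $vq$ are orthogonal and have length $|v|$. Hence $\sum_q|(vq)^\top|^2=2|v|^2$. The integrands in~\eqref{eq:Q} therefore add up to
$$
4|V_x|^2+4|V_y|^2-2|V_x+NV_y|^2=2|V_x-NV_y|^2.\qedhere
$$
\end{proof}

\begin{proposition}\label{pr:rigid}
Let $\Sigma$ be non-holomorphic and let $\D V=0$ on a connected open set $U$. If $Q(Vq,W)=0$ for all $q\in\HH$ and all $W$ compactly supported in $U$, then $V$ is constant on $U$.
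\end{proposition}

\begin{proof}
Since $NV_y=V_x$, we have $(V_x+NV_y)^\top=V_x-NV_xR=V_x+V_yR$. Polarizing~\eqref{eq:Q} and integrating by parts, we get
$$
Q(V,W)=\int\bigl(\langle V_xR,W_y\rangle-\langle V_yR,W_x\rangle\bigr)dx\,dy=\int\langle V_yR_x-V_xR_y,W\rangle\,dx\,dy.
$$
Apply this to $Vq$ and use~\eqref{eq:NR}. It follows that $(V_yq-V_xqR)R_x=0$ for all $q$. The set where $R_x\ne0$ is dense. If $V_x\ne0$ at one of its points, then $qRq^{-1}=V_x^{-1}V_y$ there for all $q\ne0$. This is impossible, because $R$ is not real. So $V_x=0$, and then $V_y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ends}}

Let $\mathcal V$ be the right $\HH$-vector space of solutions of $\D V=0$ on $\overline\Sigma$. If $\Sigma$ is non-orientable, we take only the $\iota$-invariant solutions. We first show that
\begin{equation}\label{eq:count}
\Ind(\Sigma)\geqslant\dim_\HH\mathcal V-1.
\end{equation}
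Let $X_1,\ldots,X_I$ be a basis of a maximal negative subspace for $Q$. Then $Q\geqslant0$ on its $Q$-orthogonal complement, and a field in this complement with $Q(V)=0$ lies in the radical of $Q$. The $4I$ real equations
$$
Q(Vq,X_n)=0,\qquad q\in\{1,i,j,k\},\quad n=1,\ldots,I,
$$
cut out a quaternionic subspace $\mathcal V_0\subset\mathcal V$ of quaternionic codimension at most $I$. For $V\in\mathcal V_0$ the four numbers $Q(Vq)$ are non-negative, and their sum is zero by Proposition~\ref{pr:avg}. Hence all the fields $Vq$ lie in the radical, and $V$ is constant by Proposition~\ref{pr:rigid}. This proves~\eqref{eq:count}.

Now we estimate $\dim_\HH\mathcal V$. Let $\mathcal A=\{v\in\HH\colon Nv=-vi\}$. Right multiplication by $i$ makes $\mathcal A$ a complex line bundle over $\overline\Sigma$, and $\overline\Sigma\times\HH=\mathcal A\oplus\mathcal Aj$. The projection onto $\mathcal A$ is $\pi(v)=\frac12(v+Nvi)$, and it commutes with $\D$. For a section $\sigma$ of $\mathcal A$ and a complex function $f$ we have
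$$
\D(\sigma f)=(\D\sigma)f+\sigma(f_x+if_y).
$$
So $\D$ defines a holomorphic structure on $\mathcal A$, for which $\pi\colon\overline\Sigma\times\CC^2\to\mathcal A$ is a holomorphic surjection. The map $\ker\pi\colon\overline\Sigma\to\CP^1$ is $N$ followed by a diffeomorphism $\mathbb S^2\to\CP^1$. Therefore $\deg\mathcal A=d_1$.

The space of all solutions on $\overline\Sigma$ is $H^0(\mathcal A)\oplus H^0(\mathcal A)j$. By the Riemann-Roch Theorem and~\eqref{eq:deg}, its quaternionic dimension is
$$
h^0(\mathcal A)\geqslant d_1+1-\gamma=\frac12\sum_{\text{ends of }\widetilde\Sigma}(m_j+1)+\frac{d_1-d_2}2.
$$
This settles the orientable case. In the non-orientable case $N\circ\iota=-N$, so the map $V\mapsto NV$ exchanges invariant and anti-invariant solutions. Hence $\dim_\HH\mathcal V=\frac12h^0(\mathcal A)$. Every end of $\Sigma$ has two lifts, and the inequality follows again.

For $FS_{k,l}$ the ends have multiplicity $k$, and $(d_1,d_2)=(k+l,k-l)$. The bound equals $k+l$ for odd $k$ and $\frac12(k+l-1)$ for even $k$. For $l=k-1$ these are the values of the index found in~\cite{MM}; see also Remark~\ref{rem:fs}.\qed

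\subsection{Surfaces of finite topology}

The next statement serves only to remove the curvature assumption from Theorem~\ref{th:one}.

\begin{proposition}\label{pr:ftc}
A complete non-holomorphic minimal surface in $\E^4$ of finite topology and finite index has finite total curvature.
\end{proposition}

\begin{proof}
Since the index is finite, $Q\geqslant0$ outside a compact set. Represent an end by a stable annulus $E=\{r<|z|<1\}$, $r\geqslant0$, with the end at $|z|=r$. Fix a closed disk $U\subset E$. The field $N$ is a non-constant solution of $\D V=0$. By Proposition~\ref{pr:rigid} there are $q\in\HH$ and a field $W$ supported in $U$ with $Q(Nq,W)\ne0$.

For $V$ compactly supported in $E$, stability and Proposition~\ref{pr:avg} give
$$
Q(V,W)^2\leqslant Q(W)Q(V)\leqslant2Q(W)\int|\D V|^2dx\,dy.
$$
Hence there is $Y\in L^2(E,dx\,dy)$ with $Q(V,W)=\int\langle Y,\D V\rangle\,dx\,dy$ for all such $V$. On $E\setminus U$ it solves the elliptic equation $Y_x+(NY)_y=0$, so it is real analytic there. Taking $V=Nq$ near $U$ shows that $Y\not\equiv0$ on $E\setminus U$.

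Write $Y=u_yf$. The equation becomes $f_y=Rf_x$. The same argument for $\bar u$ gives, after conjugation, a non-zero analytic solution of $g_y=g_xN$. Both $f$ and $g$ lie in $L^2(dA)$. These two equations show that the $\HH$-valued forms
$$
du\,f,\qquad g\,du,\qquad g\,du\,f
$$
are closed and coclosed. Let $h\,dz$ be the $(1,0)$-part of a non-zero component of the last form. Then $h$ is holomorphic on some annulus $r<|z|\leqslant r_1$.

Suppose that $r>0$. Let $\chi_n$ be the $1$-Lipschitz function on this annulus that equals $1$ up to distance $n$ from the circle $|z|=r_1$ and vanishes beyond distance $n+1$. By completeness it has compact support. For each $k\in\Z$ the function $z^k$ is bounded, so Stokes' Theorem gives
$$
\Bigl|\oint_{|z|=r_1}z^kh\,dz\Bigr|\leqslant C_k\int_{\supp d\chi_n}|f||g|\,dA\longrightarrow0.
$$
All Laurent coefficients of $h$ vanish, which is a contradiction.

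Thus $r=0$. The harmonic forms $du\,f$ and $g\,du$ are square integrable, so they extend over $z=0$. They are the differentials of two non-constant branched minimal disks. The first has the same $N$ as $u$, and the second has the same $R$. The Gauss map of a branched minimal disk extends holomorphically over branch points. Hence $N$ and $R$ extend over $z=0$, and the end has finite total curvature.
\end{proof}

\section{Index of surfaces of genus zero}\label{sec:zero}

In this section $\Sigma$ is non-flat and $\overline\Sigma=\CP^1$. The bundle $\tau$ is spanned by a nowhere vanishing polynomial $P\colon\CC\to\CC^4$ of degree $d$. In the non-orientable case we choose the coordinate so that $\iota(z)=-1/\bar z$.

\subsection{Reduction to a matrix}

Since $P\cdot P=P\cdot P'=0$, the function
$$
S(z,\zeta)=\frac{P(z)\cdot P(\zeta)}{(z-\zeta)^2}=\sum_{i,j=0}^{d-2}s_{ij}z^i\zeta^j
$$
is a polynomial. We identify it with the symmetric matrix $(s_{ij})$.

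\begin{proposition}\label{pr:matrix}
1) If $\Sigma$ is orientable, then $\Ind(\Sigma)=\rank S$ and $\Nul(\Sigma)=4+2\corank S$.

2) If $\Sigma$ is non-orientable, then
$$
H(z,\zeta)=\frac{P(z)\cdot\overline{P(\zeta)}}{(1+z\bar\zeta)^2}=\sum_{i,j=0}^{d-2}h_{ij}z^i\bar\zeta^j
$$
is a polynomial. The index of $\Sigma$ is the number of negative eigenvalues of the Hermitian matrix $H=(h_{ij})$, and $\Nul(\Sigma)=4+\corank H$.
\end{proposition}

\begin{proof}
1) Consider two real Hilbert spaces. The first is $H^1(\CP^1,\E^4)$ modulo constants, with $\|V\|^2=\int|V_{\bar z}|^2dx\,dy$. The second is the space $\mathcal E$ of forms $\theta=fP\,d\bar z$ with $\|\theta\|^2=\int|fP|^2dx\,dy<\infty$. Let $TV\in\mathcal E$ be the pointwise orthogonal projection of $\bar\partial V$ onto $\tau$. By~\eqref{eq:Q},
$$
Q(V)=4\bigl(\|V\|^2-2\|TV\|^2\bigr).
$$
Put $Q^*(\theta)=\|\theta\|^2-2\|T^*\theta\|^2$. By the polar decomposition of $T$, the forms $Q$ and $Q^*$ have the same index, and $T$ is an isomorphism between their radicals.

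Given $\theta$, solve $\bar\partial F=\theta$ with $F\colon\CP^1\to\CC^4$. For real $V$ and $W$ the forms $\bar\partial V$ and $i\bar\partial W$ are orthogonal, since their real scalar product is the integral of a sum of Jacobians. Hence $T^*\theta=\Re F$ and
$$
Q^*(\theta)=\|\Im F\|^2-\|\Re F\|^2=-\Re\int F_z\cdot F_{\bar z}\,dx\,dy.
$$
The moments $\mu_j=\int z^jf\,dx\,dy$, $0\leqslant j\leqslant d-2$, are continuous on $\mathcal E$. If $f$ is smooth with compact support, then $F$ is the convolution of $fP$ with $1/(\pi z)$, up to a constant. So $F_z$ is the principal value convolution of $fP$ with $-1/(\pi z^2)$, and
\begin{equation}\label{eq:cauchy}
F_z\cdot P=-\frac1\pi\sum s_{ij}z^i\mu_j.
\end{equation}
By density we obtain
\begin{equation}\label{eq:dual}
Q^*(\theta)=\frac1\pi\Re\sum s_{ij}\mu_i\mu_j\qquad\text{for all }\theta\in\mathcal E.
\end{equation}
The map $\mu\colon\mathcal E\to\CC^{d-1}$ is onto, and the index of the real part of a complex quadratic form equals its rank. This gives the index.

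By Serre duality $\ker\mu$ consists of the forms $\bar\partial X$, where $X$ is an $H^1$ section of $\tau$. We have $T(X+\bar X)=\bar\partial X$, because $X_z\cdot P=0$. So $T$ maps the tangent fields onto $\ker\mu$. Hence the radical of $Q$ modulo tangent and constant fields is isomorphic to $\ker S$. The normal parts of constant fields span a four-dimensional space, since $\Sigma$ is not flat. This gives the nullity.

2) As $\tau\circ\iota=\bar\tau$, the degree $d$ is even, and we can multiply $P$ by a unit constant so that $z^d\overline{P(\iota z)}=P(z)$. Then $H(z,\zeta)=\bar\zeta^{d-2}S(z,\iota\zeta)$, that is, $h_{i,d-2-j}=(-1)^js_{ij}$. The operator $T$ intertwines the isometric involutions $V\mapsto V\circ\iota$ and $\theta\mapsto\overline{\iota^*\theta}$. The second one acts by
$$
f(z)\mapsto z^{-d}\bar z^{-2}\overline{f(\iota z)},\qquad\mu_j\mapsto(-1)^j\bar\mu_{d-2-j}.
$$
Repeat the proof of 1) on the invariant subspaces. The invariant vectors $\mu$ are a real form of $\CC^{d-1}$. For two of them we have $\sum s_{ij}\mu_i\mu'_j=\sum h_{ij}\mu_i\bar\mu'_j$. This expression is both symmetric and Hermitian, hence real. So the restriction of~\eqref{eq:dual} to the invariant vectors has the same signature as $H$.
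\end{proof}

\begin{remark}\label{rem:fs}
For $FS_{k,l}$ and $z=e^{t+i\theta}$ we find, up to a non-zero and a positive factor respectively,
$$
S=\frac{z^{k+l}-\zeta^{k+l}}{z-\zeta}\cdot\frac{z^{k-l}-\zeta^{k-l}}{z-\zeta},\qquad
H=\frac{1+(z\bar\zeta)^{k+l}}{1+z\bar\zeta}\cdot\frac{1+(z\bar\zeta)^{k-l}}{1+z\bar\zeta}.
$$
Both matrices have size $2k-1$. The first is antidiagonal with positive entries. For even $k$ the second is diagonal with signs $+,-,\ldots,+$. This recovers~\cite[Theorem~1.1]{MM}.
\end{remark}

\begin{remark}\label{rem:e5}
The proof of the index formula works in any $\E^n$. For any polynomial $h$ and $P=(h,\,ih,\,1-z^2,\,i+iz^2,\,2z)$ we get $S=-2$. So $\Re\int P\,dz$ is a complete surface of index one in $\E^5$.
\end{remark}

\subsection{The lower bound}

For the rest of \S\ref{sec:zero} the surface $\Sigma$ is orientable. Identify $\CC^4$ with the $2\times2$ matrices so that the quadratic form is the determinant. The two components of the Gauss map are given by pairs $\psi$ and $\varphi$ of binary forms, of degrees $d_1$ and $d_2$. Both pairs are \textit{primitive}, i.e. have no common zero. We have
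$$
\tau=\{F\colon F\varphi=0,\ \psi^TF=0\},\qquad\tau^\circ:=\{F\colon F\cdot P=0\}=\{F\colon\psi^TF\varphi=0\}.
$$
The bundle $\tau^\circ$ is the sum of $\{F\varphi=0\}$ and $\{\psi^TF=0\}$. These have degrees $-2d_2$ and $-2d_1$, and they meet in $\tau$. Therefore
\begin{equation}\label{eq:split}
\tau^\circ/\tau\cong\OO(e)\oplus\OO(-e).
\end{equation}

Let $\K=\K(\psi,\varphi)$ be the space of holomorphic sections of $\CC^4/\tau$ whose smooth lifts $F$ satisfy $F_z\cdot P=0$. This condition does not depend on the lift. The map $F\mapsto\mu(\bar\partial F)$ gives an exact sequence
$$
0\to\CC^4\to H^0(\CC^4/\tau)\to\CC^{d-1}\to0.
$$
Choosing lifts that are holomorphic near $\infty$ and using~\eqref{eq:cauchy}, we get $\dim_\CC\K=4+\corank S$. Put $s=\dim_\CC\K-2\geqslant2$. Then Proposition~\ref{pr:matrix} reads
\begin{equation}\label{eq:s}
\Ind(\Sigma)=d+1-s,\qquad\Nul(\Sigma)=2s.
\end{equation}

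\begin{proposition}\label{pr:plucker}
We have $s^2\leqslant e^2+2d+1$.
\end{proposition}

\begin{proof}
Let $W_0=\CP^1\times\K$. For $i\geqslant1$ let $W_i\subset W_0$ be the kernel sheaf of the evaluation of $(i-1)$-jets. It is a holomorphic subbundle. Its fibre at a generic point consists of the sections that vanish there to order at least $i$, and $W_i=0$ for large $i$.

The constants lie in $\K$, so $W_0/W_1=\CC^4/\tau$. This bundle has rank $3$ and degree $d$. For $i\geqslant1$ the $i$-th Taylor coefficient embeds the sheaf $W_i/W_{i+1}$ into $(\CC^4/\tau)\otimes\OO(-2i)$. If an element of $\K$ has a holomorphic lift $F=(z-z_0)^iG$, then $F_z\cdot P=0$ forces $G(z_0)\cdot P(z_0)=0$. By~\eqref{eq:split} the image therefore lies in
$$
\OO(e-2i)\oplus\OO(-e-2i).
$$
So $W_i/W_{i+1}$ has degree at most $-4i$ if its rank is two, and at most $e-2i$ if its rank is one.

Suppose that the rank is two for $a$ values of $i\geqslant1$ and is positive for $b$ values. Then $\dim\K=3+a+b$, i.e. $s=a+b+1$. Adding the degrees, we get
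$$
0=\deg W_0\leqslant d-a(a+1)-b(b+1)+(b-a)e.
$$
With $t=b-a$ this becomes $s^2\leqslant2d+1+2te-t^2\leqslant2d+1+e^2$.
\end{proof}

\subsection{Sharpness}

The definition of $\K(\psi,\varphi)$ makes sense for any two primitive pairs, and transposition gives $\K(\psi,\varphi)\cong\K(\varphi,\psi)$. Any two such pairs come from a complete immersed minimal plane, namely $u=\Re\int P\,dz$ on $\CC$. So it suffices to construct pairs with large $\K$.

\begin{proposition}\label{pr:reflect}
Let $\xi$ and $\varphi$ be primitive pairs of degrees $n_0\geqslant0$ and $n\geqslant1$. For each $m\geqslant\max(n_0,2n-2-n_0)$ there is a primitive pair $\psi$ of degree $m$ with $\K(\psi,\varphi)\cong\K(\xi,\varphi)$. If $\xi=(1,0)$, then $\dim\K(\xi,\varphi)\geqslant n+3$.
\end{proposition}

\begin{proof}
A section of $\CC^4/\tau$ is the same as a pair $\sigma=F\varphi$, $\eta=F^T\psi$ with $\psi^T\sigma=\eta^T\varphi$. The condition $\psi^TF_z\varphi=0$ becomes $\psi^T\sigma'=\eta^T\varphi'$. These two equations determine $\eta$ by Cramer's rule. The denominator is the Wronskian $w=\varphi_1\varphi_2'-\varphi_2\varphi_1'$, a non-zero binary form of degree $2n-2$. Thus
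\begin{equation}\label{eq:wr}
\K(\psi,\varphi)\cong\bigl\{\sigma\in H^0(\OO(n))^2\colon w\text{ divides }(\psi^T\sigma)\varphi'-(\psi^T\sigma')\varphi\bigr\}.
\end{equation}
For the pair $(1,0)$ this space contains every $\sigma$ whose first component is a linear combination of $\varphi_1$ and $\varphi_2$. This proves the second assertion.

Suppose that $\psi$ is primitive and $w$ divides $\det(\psi,\xi)$. Near each zero of $w$ the pair $\psi$ is then congruent modulo $w$ to a unit multiple of $\xi$. So the spaces~\eqref{eq:wr} for $\psi$ and $\xi$ coincide.

To find such a $\psi$, take a non-zero multiple $w_1$ of $w$ of degree $m+n_0$. Since $\xi$ is primitive and $m\geqslant n_0$, the equation $\det(\psi,\xi)=w_1$ has a solution of degree $m$. A solution can vanish only at zeros of $w_1$. Adding $p\xi$ with a generic form $p$ of degree $m-n_0$ makes it primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}]
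The upper bound, the nullity formula and~\eqref{eq:sqrt} follow from~\eqref{eq:s} and Proposition~\ref{pr:plucker}. Let $I=\Ind(\Sigma)$. By Theorem~\ref{th:ends} and~\eqref{eq:deg} we have $I\geqslant\frac12(d+e)=d_1$. Hence $0\leqslant e\leqslant2I-d$, and
$$
(d+1-I)^2=s^2\leqslant(2I-d)^2+2d+1.
$$
This simplifies to $2(d-1)I\leqslant3I^2$. Since $I>0$, the lower bound follows.

Conversely, let $I$ be an integer with $\frac23(d-1)\leqslant I\leqslant d-1$. Put $n=d-I\geqslant1$, so that $I\geqslant2n-2$. Proposition~\ref{pr:reflect} with $\xi=(1,0)$ gives a surface with degrees $I$ and $n$ for which $s\geqslant n+1$. Its index is at most $I$ by~\eqref{eq:s} and at least $I$ by Theorem~\ref{th:ends}.

Finally, $e^2+2d+1=(e+1)^2+4d_2$. If this is a perfect square, then it equals $(a+b)^2$ for integers $1\leqslant a<b$ with $b-a=e+1$, and
$$
(d_1,d_2)=\bigl((a+1)(b-1),\ ab\bigr).
$$
We claim that these degrees are realized with $s\geqslant a+b$. Fix $a+b$ and argue by induction on $a\geqslant0$. The case $a=0$ is the second assertion of Proposition~\ref{pr:reflect}. For $a\geqslant1$ the previous step gives pairs $\varphi$ and $\xi$ of degrees $n=ab$ and $n_0=(a-1)(b+1)$. Now apply Proposition~\ref{pr:reflect} with $m=2n-2-n_0=(a+1)(b-1)$. The resulting surface gives equality in~\eqref{eq:sqrt}.
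\end{proof}

\section{Projective planes of index one}\label{sec:one}

Let $\Sigma$ be a complete minimal finitely punctured projective plane of index one. By Proposition~\ref{pr:ftc} its total curvature is finite. By Theorem~\ref{th:ends},
$$
\sum(m_j+1)+e\leqslant4.
$$
If $\sum m_j=1$, then $\Sigma$ is a plane by the monotonicity formula. So either $\sum m_j=2$, or there is a single end of multiplicity three and $d_1=d_2=3$. We describe all the surfaces of these two types and decide which of them have index one.

\subsection{Density two}

\begin{proposition}\label{pr:two}
Each $\Pi_c$ is embedded and has index one, and its nullity is $5$ for $c<1$. Up to similarity, every other complete minimal punctured projective plane of finite total curvature in $\E^4$ with $\sum m_j=2$ has two ends and index two.
\end{proposition}

\begin{proof}
Let $\Sigma$ be any such surface with $\sum m_j=2$. Put $z=e^{iw}$, so that $\iota(w)=\bar w+\pi$, and let $X=\cos2w$. After a rotation of the sphere the ends are the zeros of $\Delta=X-c$ for some $c\in[0,1]$. Here $\arccos c$ is the distance between the ends in the round projective plane, and $c=1$ corresponds to one double end.

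The coordinates of $u$ are $\iota$-invariant harmonic functions. Up to constants they are determined by their singular parts, and their total flux is zero. So they lie in a space of dimension at most $5$ if $c<1$, and at most $4$ if $c=1$. A basis is formed by the real parts of
$$
\frac{\sin2w}\Delta,\qquad\frac1\Delta,\qquad\frac{i\sin w}\Delta,\qquad\frac{i\cos w}\Delta,\qquad\int\frac{dw}\Delta,
$$
where the last function is omitted if $c=1$. The derivatives of these functions are $p_a/\Delta^2$, where
\begin{gather*}
p_1=2-2cX,\qquad p_2=2\sin2w,\qquad p_3=i(2-c-X)\cos w,\\
p_4=i(2+c+X)\sin w,\qquad p_5=X-c.
\end{gather*}
Thus $2u_w=\Delta^{-2}\sum p_av_a$ with $v_a\in\E^4$. The Gram matrix $G_{ab}=\langle v_a,v_b\rangle$ determines $u$ up to an isometry, and $u$ is conformal if and only if $\sum G_{ab}p_ap_b=0$.

Split this equation by parity under $w\mapsto-w$ and $w\mapsto w+\pi$. Three of the four parts involve the products
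$$
\{p_1p_2,\ p_2p_5,\ p_3p_4\},\qquad\{p_1p_3,\ p_3p_5,\ p_2p_4\},\qquad\{p_1p_4,\ p_4p_5,\ p_2p_3\}.
$$
Each of these sets is linearly independent, so the corresponding entries of $G$ vanish. The fourth part is
\begin{multline*}
4G_{11}(1-cX)^2+4G_{15}(1-cX)(X-c)+G_{55}(X-c)^2+4G_{22}(1-X^2)\\
=\tfrac12G_{33}(1+X)(2-c-X)^2+\tfrac12G_{44}(1-X)(2+c+X)^2.
\end{multline*}
The cubic term gives $G_{33}=G_{44}$, and the right hand side becomes $G_{33}\bigl((X-c)^2+4(1-X^2)\bigr)$. For $c<1$ the only relation among the four quadratics on the left is $(1-cX)^2-(X-c)^2=(1-c^2)(1-X^2)$. For $c=1$ the two remaining ones are independent. Since $G\geqslant0$, we obtain up to scale
$$
G=\diag\bigl(1-t,\ 3+c^2+t(1-c^2),\ 4,\ 4,\ 4t\bigr),\qquad0\leqslant t\leqslant1,
$$
with $t=0$ if $c=1$. As $\rank G\leqslant4$, we have $t=0$ or $t=1$. The case $t=0$ is~\eqref{eq:pi}.

Conversely, $u_c$ defines a proper branched minimal surface of density two at infinity. At a branch point or a double point the density would be at least two. By the monotonicity formula the surface would then be a cone, hence flat, which it is not. So $\Pi_c$ is embedded.

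It remains to compute $H$. For $c<1$ we have $d=6$ and $P=z^3\sum p_av_a$. Put $\bar\zeta=e^{-iv}$, so that $(1+z\bar\zeta)^2=z\bar\zeta\,(2+2\cos(w-v))$. Division gives
\begin{multline*}
(z\bar\zeta)^{-2}H=4\sin2w\sin2v+4(1-c)(1-c+t+tc)\cos w\cos v\\
+4(1+c)(1+c+t-tc)\sin w\sin v-2(\cos2w-c)(\cos2v-c)-4t(1-c^2).
\end{multline*}
The functions $\sin2w$, $\cos w$, $\sin w$, $\cos2w-c$ and $1$ are linearly independent. So the signs of the eigenvalues of $H$ are $(+,+,+,-,0)$ for $t=0$ and $(+,+,+,-,-)$ for $t=1$. For $c=1$ we have $d=4$, and $P$ must be divided by $z\sin w$. This divides $H$ by $z\bar\zeta\sin w\sin v$ and leaves the signs $(+,+,-)$. Now apply Proposition~\ref{pr:matrix}.
\end{proof}

\subsection{One end of multiplicity three}

\begin{proposition}\label{pr:three}
Up to similarity, the complete minimal M\"obius bands in $\E^4$ with $d_1=d_2=3$ and index one are exactly the surfaces $M_{A,B}$ satisfying~\eqref{eq:region}.
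\end{proposition}

\begin{proof}
Put the end at $z=0,\infty$. Its flux vanishes, so $u=f+f\circ\iota$ for a Laurent polynomial $f$ with values in $\CC^2$. Write $f'=(a,b)/z^4$, where $a$ and $b$ are forms of degree $6$, and define $a^*,b^*$ using the factor $z^6$. Conformality means $aa^*+bb^*=0$. The components of the Gauss map are $b/a$ and $b^*/a$.

Since $b/a$ has degree $3$, we have $a=pq$ and $b=p\tilde q$ for cubic forms with $q,\tilde q$ coprime. Conformality gives $\tilde q=\lambda q^*$ with $|\lambda|=1$. Choose the coordinates of $\CC^2$ so that the oriented limit tangent plane at $z=0$ is the first coordinate line. Then $b(0)=b^*(0)=0$. After a similarity we get $\lambda=1$ and
$$
p=1+Az+Bz^2,\qquad q=1+A'z+B'z^2.
$$
The residue of $f'$ vanishes if and only if $AB'+BA'=0$ and $A\bar A'-B\bar B'=1$. This means that $(A',B')=(A,-B)/(|A|^2+|B|^2)$. Rotating $z$ makes $A\geqslant0$, and we arrive at~\eqref{eq:mab}.

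Conversely, \eqref{eq:mab} is a complete minimal immersion exactly when the resultants of $(p,p^*)$ and $(q,q^*)$ are non-zero. Up to sign they are $r(A,B)$ and $r(A/\rho,-B/\rho)$, where
$$
r(A,B)=(1-|B|^2)^2+A^2|1+B|^2.
$$
If one of them vanishes, then $(\rho-1)B+A^2=0$. So~\eqref{eq:region} guarantees an immersion.

Up to a positive factor, $H$ is the product of $\bigl(p(z)\overline{p(\zeta)}+p^*(z)\overline{p^*(\zeta)}\bigr)/(1+z\bar\zeta)$ and the same expression for $q$. The matrices of the first factor and of the product are
$$
\begin{pmatrix}1&A&\bar B\\A&\rho-1&-A\\B&-A&1\end{pmatrix}
\qquad\text{and}\qquad
H=\begin{pmatrix}
1&\alpha&\bar\beta&0&\bar\omega\\
\alpha&\nu&-\alpha&-2\bar\beta&0\\
\beta&-\alpha&-\nu&\alpha&\bar\beta\\
0&-2\beta&\alpha&\nu&-\alpha\\
\omega&0&\beta&-\alpha&1
\end{pmatrix},
$$
where
$$
\alpha=\frac{A(\rho+1)}\rho,\quad\beta=\frac{(\rho-1)B+A^2}\rho,\quad\nu=\frac{(\rho-1)^2+2A^2}\rho,\quad\omega=-\frac{B^2}\rho.
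$$
Expanding the determinant, we find
$$
\det H=\frac4{\rho^2}\;r(A,B)\;r\Bigl(\frac A\rho,-\frac B\rho\Bigr)\Bigl((2\rho+A^2)^2-|(\rho-1)B+A^2|^2\Bigr).
$$
If~\eqref{eq:region} fails, then $\det H>0$ and the index is even.

Suppose that~\eqref{eq:region} holds. Then $\det H\leqslant0$ and $|B||\rho-1|\geqslant2\rho$. The index is positive by Theorem~\ref{th:ends}, so it suffices to show that $H$ has at most one negative eigenvalue. Number the rows from $0$ to $4$.

If $A>0$, then the principal submatrix with rows $0,4,1$ has leading minors $1$, $1-|\omega|^2>0$ and
$$
\nu(1-|\omega|^2)-\alpha^2=\frac{A^2}{\rho^3}\Bigl(|B|^2(\rho-1)^2-4\rho^2+2A^2(\rho+|B|^2)\Bigr)>0.
$$
So $H$ has three positive eigenvalues. The other two cannot both be negative, because $\det H\leqslant0$.

If $A=0$, we may take $B>0$. Then $\alpha=0$, $\omega=-1$, $\nu=\beta^2$ and $|\beta|\geqslant2$, and $H$ splits into two blocks. The block with rows $1,3$ has eigenvalues $\beta^2\pm2\beta\geqslant0$. The block with rows $0,2,4$ has determinant $-4\beta^2$ and a positive diagonal entry. Hence it has exactly one negative eigenvalue.
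\end{proof}

\begin{proposition}\label{pr:emb}
If~\eqref{eq:region} holds, then $M_{A,B}$ is not embedded.
\end{proposition}

\begin{proof}
We use Whitney's congruence (see~\cite{Mas}): the normal Euler number of a closed surface embedded in $\E^4$ is congruent to twice its Euler characteristic modulo $4$.

By~\eqref{eq:region} we have $B\ne0$ and $\rho\ne1$. As $z\to0$, the two complex coordinates of $u_{A,B}$ are
$$
u_1=-\tfrac13z^{-3}+O(|z|^{-2}),\qquad u_2=c_1z^{-2}+c_2\bar z^{-2}+O(|z|^{-1}),
$$
where $|c_1|=|B|/(2\rho)$ differs from $|c_2|=|B|/2$. So the leading term of $u_2$ is the image of $z^{-2}$ under an invertible real linear map. For large $r$ the part $\{|u_1|\leqslant r\}$ of the surface is therefore a M\"obius band bounded by a closed $(3,\pm2)$ torus braid.

Let $v$ be a short constant vector in the second coordinate line. The linking number of the braid with its translate by $v$ is the exponent sum of the braid, which is $\pm4$. The normal field $v^\bot$ does not vanish near the end, and its signed number of zeros is $\pm e=0$. Hence the normal Euler number of the M\"obius band relative to the Seifert framing is $\pm4$.

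Suppose that the band is embedded. Close it by a Seifert surface in the boundary of a large bidisk $\{|u_1|\leqslant r,\ |u_2|\leqslant r'\}$. The result is a closed embedded surface with odd Euler characteristic and normal Euler number $\pm4$. This contradicts Whitney's congruence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Combine the alternative at the beginning of this section with Propositions~\ref{pr:two}, \ref{pr:three} and~\ref{pr:emb}. The band $FS_{2,1}$ has one double end, so it is similar to $\Pi_1$ by Proposition~\ref{pr:two}. For $c<1$ the ends of $\Pi_c$ are simple poles of~\eqref{eq:pi} and hence are planar, and $\TC(\Pi_c)=-6\pi$ by~\eqref{eq:deg}. Conformal automorphisms of the round projective plane are isometries. Therefore $c$ is a conformal invariant, and the surfaces $\Pi_c$ are pairwise non-similar.
\end{proof}

\end{document}
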